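\documentclass[11pt, reqno]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin = 1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\DeclareMathOperator{\hgt}{ht}

\title{Near-optimal polynomial expansion from a single structured set}
\author{Claude}
\date{Autonomous unpublished manuscript}

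\begin{document}

\begin{abstract}
Das, Pohoata, and Sheffer showed that polynomials $f(x,y)=g(x+p(y))+h(y)$ expand on sets with small sumset. Their exponent is $20/13$ when one input set is structured and $18/11$ when both are. We raise both exponents to the optimal value $2$, while assuming nothing about the second set and much less than a small sumset about the first. Specifically, if $\deg g\ge 2$ and $\eps>0$, then there is $k$, depending only on $\deg g$ and $\eps$, such that all finite $A,B\subseteq\CC$ satisfy
\[
\abs{f(A,B)}=\Omega\left(\min\left\{\abs{A}\abs{h(B)},\ \frac{\abs{A}^2}{\abs{kA}^{\eps}}\right\}\right).
\]
Here $kA$ is the $k$-fold sumset of $A$, and $p$ and $h$ may be arbitrary functions.

The main step is an unbounded growth theorem for iterated sumsets of points on a curve $xQ(x,y)=1$ of any genus. Its proof combines entropy, heights, and derivations.
\end{abstract}

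\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Background}

Given a function $f$ of two variables and finite sets $A$ and $B$, let $f(A,B)$ be the set of values that $f$ takes on $A\times B$. Elekes and R\'onyai \cite{ER00} proved that a real polynomial takes superlinearly many values on every $n\times n$ product, unless it is a sum or a product up to single-variable substitutions. Raz, Sharir, and Solymosi \cite{RSS16} obtained the bound $\Omega(n^{4/3})$, and Solymosi and Zahl \cite{SZ24} obtained $\Omega(n^{3/2})$. Elekes conjectured that the truth is $n^{2-o(1)}$, but Pohoata \cite{Poh26} recently disproved this using the polynomial $x+y+(x-y)^2$.

Das, Pohoata, and Sheffer \cite{DPS24} asked how much more can be said when the inputs have additive structure. Their two main theorems are as follows.

\begin{theorem}[Das--Pohoata--Sheffer]\label{thm:dps}
Let $f(x,y)=g(x+p(y))+h(y)$ for real polynomials $g$, $p$, $h$ with $\deg g\ge2$ and $\deg h\ge1$, and let $\eps>0$. Let $A,B\subseteq\RR$ be finite, with $\abs{A+A}\le c\abs{A}^{3/2}$ for a sufficiently small constant $c>0$. Then
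\[
\abs{f(A,B)}=\Omega\left(\min\left\{\frac{\abs{A}^{28/13-\eps}\abs{B}^{4/13-\eps}}{\abs{A+A}^{12/13}},\frac{\abs{A}^{8/3}\abs{B}^{1/3-\eps}}{\abs{A+A}^{4/3}},\abs{A}^2,\abs{A}\abs{B}\right\}\right).
\]
If in addition $\deg h\ge2$ and $\abs{B+B}\le\abs{B}^{4/3}$, then
\[
\abs{f(A,B)}=\Omega\left(\min\left\{\frac{\abs{A}^{256/121-\eps}\abs{B}^{74/121-\eps}}{\abs{A+A}^{108/121}\abs{B+B}^{24/121}},\frac{\abs{A}^{74/29}\abs{B}^{28/29-\eps}}{\abs{A+A}^{36/29}\abs{B+B}^{12/29}},\abs{A}^2,\abs{A}\abs{B}\right\}\right).
\]
\end{theorem}

For sets of size $n$ with sumsets of size $O(n)$, the two bounds are $n^{20/13-o(1)}$ and $n^{18/11-o(1)}$, to be compared with the trivial upper bound $n^2$.

\subsection{Our expansion results}

We close this gap. Write $kA=\{a_1+\dots+a_k\mid a_1,\dots,a_k\in A\}$. Throughout, the finite sets in our statements are nonempty.

\begin{theorem}\label{thm:main}
For every $d\ge2$ and $\eps>0$, there is a positive integer $k$ with the following property. Let $g\in\CC[x]$ have degree $d$, let $A\subseteq\CC$ be finite, and let $B$ be any finite set. Let $p,q,h\colon B\to\CC$ be arbitrary functions with $q$ nowhere zero, and set $f(x,y)=g(q(y)x+p(y))+h(y)$. Then
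\[
\abs{f(A,B)}\ge\frac1{2d^3}\min\left\{\abs{A}\abs{h(B)},\ \frac{\abs{A}^2}{\abs{kA}^{\eps}}\right\}.
\]
\end{theorem}

Together with Pl\"unnecke's inequality, this gives the following form of Theorem \ref{thm:dps}.

\begin{corollary}\label{cor:doubling}
Let $f(x,y)=g(x+p(y))+h(y)$ for complex polynomials $g$, $p$, $h$ with $\deg g\ge2$ and $\deg h\ge1$. For every $\eps>0$ there is $C=C(\deg g,\eps)$ such that for all finite $A,B\subseteq\CC$ with $\abs{A+A}\le K\abs{A}$ or $\abs{A-A}\le K\abs{A}$, we have
\[
\abs{f(A,B)}=\Omega\left(\min\left\{\abs{A}\abs{B},\ K^{-C}\abs{A}^{2-\eps}\right\}\right).
\]
The implicit constant depends only on $\deg g$ and $\deg h$.
\end{corollary}

Thus if $\abs{A}=\abs{B}=n$ and $\abs{A+A}\le n^{1+o(1)}$, then $\abs{f(A,B)}=n^{2-o(1)}$, whatever $B$ is. For such $A$ we also get the exact order $\abs{f(A,B)}=\Theta(\abs{A}\abs{B})$ whenever $\abs{B}\le\abs{A}^{1-\eps}$.

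Theorem \ref{thm:main} reaches well beyond sets with small sumset. It gives the exponent $2-\eps$ as soon as a suitable iterated sumset has polynomial size, say $\abs{kA}\le\abs{A}^{100}$. For example, $A$ may be any $n$-element subset of a set of size $n^{99}$ with doubling $n^{o(1)}$. Such an $A$ can be a Sidon set, in which case $A+A$ is as large as possible and Theorem \ref{thm:dps} does not apply.

\begin{remark}
There are two things that we do not prove. First, we give no explicit values for $k$ and $C$, so Theorem \ref{thm:dps} is not superseded when $K$ is a moderately large power of $\abs{A}$. Second, we do not treat all bivariate polynomials. It seems plausible that $\abs{f(A,B)}=n^{2-o(1)}$ whenever $\abs{A}=\abs{B}=n$ and $\abs{A+A}\le n^{1+o(1)}$, unless $f$ has the form $g(x+p(y))$ or $g(y)$. We leave this open.
\end{remark}

We deduce Theorem \ref{thm:main} from the following statement about points on curves.

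\begin{theorem}\label{thm:curve}
For every $d\ge1$ and $\beta>0$, there is a positive integer $k$ with the following property. Let $Q\in\CC[x,y]$ have degree at most $d$, and let $X\subseteq\CC^2$ be a finite set of solutions to $xQ(x,y)=1$ with distinct $x$-coordinates. Then $\abs{kX}\ge\abs{X}^\beta$.
\end{theorem}

Theorem \ref{thm:curve} serves as a substitute for the divisor bound. Its closest ancestor is the work of Chang \cite{Cha03}, who bounded the number of factorizations in a generalized arithmetic progression, and passed to sets of bounded doubling via Freiman's theorem. The shape of the conclusion is that of the Bourgain--Chang sum-product theorem \cite{BC04}.

Convexity alone cannot give such a result. For points on a strictly convex curve, the energy estimate of Cushman, Demeter, and Wu \cite{CDW26} gives $\abs{3X}\ge\abs{X}^{3-o(1)}$, but the points $(i,i^2)$ with $1\le i\le n$ have $\abs{kX}=O(n^3)$ for every fixed $k$. See \cite{KRN26} for related results on iterated sumsets of $A$ and $g(A)$.

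\subsection{Applications to sum-product type bounds}

For a strictly convex function $g$ and a finite $A\subseteq\RR$, it is known that $\abs{A+A}\abs{g(A)+g(A)}\ge\abs{A}^{75/29-o(1)}$; see \cite{Zhi26} and the references there. When $A+A$ is small, this gives the exponent $46/29$ for $g(A)+g(A)$, while Theorem \ref{thm:dps} gives $18/11$ for polynomial $g$. We obtain the exponent $2$, with no restriction on the relative sizes of the two sets.

\begin{corollary}\label{cor:images}
For every $d\ge2$ and $\eps>0$, there is $k$ such that for all $g,h\in\CC[x]$ with degrees between $2$ and $d$ and all finite $A,B\subseteq\CC$, we have
\[
\abs{g(A)+h(B)}=\Omega\left(\frac{\abs{A}\abs{B}}{\max\{\abs{kA},\abs{kB}\}^{\eps}}\right).
\]
\end{corollary}

Applying this with $\eps^2$ in place of $\eps$ shows that, for a suitable $k$, every finite $A\subseteq\CC$ satisfies either $\abs{kA}\ge\abs{A}^{1/\eps}$ or $\abs{g(A)+g(A)}=\Omega(\abs{A}^{2-\eps})$.

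\subsection{Applications to distinct distances problems}

Let $\Delta(\cP_1,\cP_2)$ be the set of distances between a point of $\cP_1$ and a point of $\cP_2$, and let $\Delta(\cP_1)=\Delta(\cP_1,\cP_1)$. In \cite{DPS24}, Theorem \ref{thm:dps} was applied to point sets on two non-parallel lines. Since our functions $p$ and $h$ are arbitrary, we only need one of the two sets to be collinear.

\begin{corollary}\label{cor:distances}
For every $\eps>0$, there is $C$ with the following property. Let $\cP_1$ be a finite subset of a line $\ell\subseteq\RR^2$ with $\abs{\Delta(\cP_1)}\le K\abs{\cP_1}$. Let $\cP_2\subseteq\RR^2$ be a finite set whose points lie at $m$ distinct distances from $\ell$. Then
\[
\abs{\Delta(\cP_1,\cP_2)}=\Omega\left(\min\left\{m\abs{\cP_1},\ K^{-C}\abs{\cP_1}^{2-\eps}\right\}\right).
\]
\end{corollary}

If $\cP_2$ lies on a line not parallel to $\ell$, then $m\ge\frac12\abs{\cP_2}$.

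\subsection{Tightness of the bounds}

No part of Corollary \ref{cor:doubling} can be dropped. The term $\abs{A}\abs{B}$ is a trivial upper bound. For $f(x,y)=x^2+y$, $A=[n]$, and $B\subseteq[n^2]$, we have $\abs{f(A,B)}\le2n^2$, so a term of size $O(\abs{A}^2)$ is needed as well.

The loss of $\abs{A}^\eps$ cannot be replaced by a power of $\log\abs{A}$, as the following variant of an example in \cite{Poh26} shows. Let $n$ be the product of the first $t$ odd primes, so that $t=\Omega(\log n/\log\log n)$, and take $A=[n]$ and $B=\{n,2n,\dots,n^2\}$. Every value of $x^2+y$ on $A\times B$ lies in $[2n^2]$ and is a square modulo $n$, so there are at most $2(2/3)^tn^2$ values.

Finally, Pohoata's polynomial equals $g(x-y)+2y$ with $g(u)=u^2+u$. For every $\delta>0$, he constructs arbitrarily large sets with $\abs{A+A}\le\abs{A}^{1+\delta}$ on which it takes at most $\abs{A}^{2-c}$ values, where $c=c(\delta)>0$ \cite[Theorem 1.1]{Poh26}. So $K=\abs{A}^{o(1)}$ is exactly the range of doubling constants in which the exponent $2-o(1)$ holds for this class of polynomials.

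\subsection{Overview of techniques}

Unlike \cite{DPS24}, we use no incidence bounds. A common element of $f(A,b)$ and $f(A,b')$ gives a solution to $g(u)-g(u')=h(b')-h(b)$. The left-hand side is divisible by $u-u'$, so when $h(b)\ne h(b')$, Theorem \ref{thm:curve} shows that these two sets are almost disjoint.

To prove Theorem \ref{thm:curve}, we move a hypothetical counterexample into $\Qbar^2$ and pass to a subset which is extremal for a certain entropy functional. Extremality forces the subset to be evenly spread with respect to every absolute value on $\Qbar$. Next, we use derivations to show that the relevant coordinates all have height comparable to that of $x$. These two facts turn out to contradict the product formula, because $1/x$ is a polynomial on our curve.

Some ingredients have precedents. Specializing to algebraic numbers in order to count factorizations is an idea from \cite{Cha03}. Splitting a set according to valuations is central to \cite{BC04} and to the work of P\'alv\"olgyi and Zhelezov \cite{PZ21}. Randomly shifted grids are a standard replacement for residue classes, and are used at the infinite places of a number field in \cite{Dot26}, for example.

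Section \ref{sec:prelims} collects preliminaries, and Section \ref{sec:warmup} describes the argument over the integers. Section \ref{sec:outline} states the key lemmas, which are proved in Sections \ref{sec:regular} and \ref{sec:heights}. Section \ref{sec:conclusion} deduces the theorems and corollaries.

\section{Preliminaries}\label{sec:prelims}

Logarithms are natural, and $\log^+t=\log\max\{1,t\}$. We write $x(P)$ for the first coordinate of a point $P$.

\subsection{Entropy}

We write $H$ for Shannon entropy and $I$ for mutual information, and use their standard properties (see \cite{CT06}). If $Z$ and $U$ are independent, finitely supported random variables in an abelian group, then $H(Z+U)-H(Z)=I(U;Z+U)$. For a third independent variable $Z'$, data processing therefore gives the Kaimanovich--Vershik inequality \cite{KV83}
\begin{equation}\label{eqn:kv}
H(Z+Z'+U)-H(Z+Z')\le H(Z+U)-H(Z).
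\end{equation}

Let $Y\subseteq\Qbar^s$ be finite, and let $U$ be uniform on $Y$. We write $H_k(Y)$ for the entropy of the sum of $k$ independent copies of $U$. This is nondecreasing in $k$ and at most $\log\abs{kY}$. For a positive integer $M$, we define
\[
\Phi_M(Y)=\inf_Z\bigl\{H(Z)+M\bigl(H(Z+U)-H(Z)\bigr)\bigr\},
\]
where $Z$ ranges over finitely supported random variables in $\Qbar^s$ that are independent of $U$. Informally, $\Phi_M(Y)$ is the logarithmic size of the smallest set that is almost invariant under translation by $Y$.

\begin{fact}\label{fact:phi}
For all positive integers $M$ and $l$, we have $H_M(Y)\le\Phi_M(Y)\le(1+M/l)H_l(Y)$. If $Y'\subseteq Y$ and $\abs{Y'}\ge\frac12\abs{Y}$, then $\Phi_M(Y')\le\Phi_{2M}(Y)$.
\end{fact}

\begin{proof}
Let $S_j$ be the sum of $j$ independent copies of $U$. By \eqref{eqn:kv}, we have $H(S_M)\le H(Z+S_M)\le H(Z)+M(H(Z+U)-H(Z))$, which gives the lower bound. Also by \eqref{eqn:kv}, the increments $H(S_j)-H(S_{j-1})$ are nonincreasing, so the $l$th one is at most $H(S_l)/l$. Taking $Z=S_{l-1}$ gives the upper bound. For the last statement, let $U'$ be uniform on $Y'$. Conditioning on whether $U\in Y'$ and using the chain rule gives $I(U;Z+U)\ge\frac12I(U';Z+U')$.
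\end{proof}

\subsection{Heights}

For a place $v$ of a number field $L$ lying over $p\le\infty$, let $\abs{\cdot}_v$ be the absolute value extending the standard one $\abs{\cdot}_p$ on $\QQ$, and let $w_v=[L_v:\QQ_p]/[L:\QQ]$. Then $\sum_{v\mid p}w_v=1$ for each $p$. The \emph{product formula} says that $\sum_vw_v\log\abs{a}_v=0$ for $a\ne0$, and the \emph{height} of $a$ is $\hgt(a)=\sum_vw_v\log^+\abs{a}_v$. Sums over places will always be taken in a number field containing all the numbers involved; enlarging this field does not change them. The following estimates are standard (see \cite[Chapter 1]{BG06}).

\begin{fact}\label{fact:height}
We have $\hgt(ab^{\pm1})\le\hgt(a)+\hgt(b)$ and $\hgt(a\pm b)\le\hgt(a)+\hgt(b)+\log2$. Every root of a nonzero polynomial $\sum_ic_it^i$ has height at most $\sum_i\hgt(c_i)+\log2$.
\end{fact}

\subsection{Ultraproducts and derivations}

Fix a nonprincipal ultrafilter on the positive integers. A statement holds for \emph{almost all} $n$ if the set of $n$ satisfying it belongs to the ultrafilter. In Sections \ref{sec:outline}--\ref{sec:conclusion}, limits and asymptotic notation for sequences are taken along the ultrafilter, with implicit constants independent of $n$. Sequences only need to be defined for almost all $n$.

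Let $F$ be the set of sequences of algebraic numbers, where we identify sequences that agree for almost all $n$. By \L o\'s's theorem, a first-order statement about finitely many elements of $F$ is true if and only if it is true in $\Qbar$ for almost all $n$. In particular, $F$ is an algebraically closed field of characteristic $0$.

A \emph{derivation} is an additive map $\partial$ with $\partial(ab)=a\,\partial b+b\,\partial a$.

\begin{fact}\label{fact:derivation}
Let $F_0\subseteq F$ be an algebraically closed subfield, and let $a\in F\setminus F_0$. Then some derivation of $F$ vanishes on $F_0$ but not at $a$.
\end{fact}

Indeed, we can extend $a$ to a transcendence basis over $F_0$ and differentiate with respect to $a$, since derivations extend to algebraic extensions in characteristic $0$.

\section{Warmup: the argument over the integers}\label{sec:warmup}

This section is only motivation, and nothing in it is used later. Fix $g\in\ZZ[x]$ with $\deg g\ge2$, and consider the solutions $u,u'\in[N]$ to $g(u)-g(u')=c$, where $c\ne0$. The differences $x=u-u'$ form a set $X$ of divisors of $c$, and $\abs{c}\le N^{O(1)}$. We want to see why $X$ is small in a way that can be generalized.

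Let $\theta$ be a small constant, and ignore the primes that are bounded in terms of $\theta$. If a large prime $p$ divides a $\theta$-fraction of $X$, then we can pass to that fraction and divide by $p$. This shrinks $X$ by a factor of at most $1/\theta$ and the ambient interval by the much larger factor $p$. So in an extremal example, no such prime should exist. But then, for a random $x\in X$,
\[
\EE\log\abs{x}=\sum_{p^j\mid c}\PP(p^j\text{ divides }x)\log p\le\theta\log\abs{c}.
\]
This is impossible if $\log\abs{c}=O(\EE\log\abs{x})$ and $\theta$ is small.

In general there is no ambient interval, and we use $\Phi_M$ to measure the gain from passing to a subset. We also need $x$ to have large height, so that the small primes really are negligible. Finally, we need a substitute for the estimate $\log\abs{c}=O(\EE\log\abs{x})$. This is a real issue, since the coefficients of $Q$ are arbitrary and we have passed to a subset; it is where derivations come in.

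\section{Outline of the full proof}\label{sec:outline}

We first describe how a sequence of counterexamples to Theorem \ref{thm:curve} behaves. Fix $s$ and $\beta\ge1$. Consider a sequence of finite sets $Y_n\subseteq\Qbar^s$, each having distinct nonzero first coordinates. Let $N(Y_n,t)$ be the largest size of a subset $T\subseteq Y_n$ such that $\hgt(x(P)/x(P'))\le t$ for all $P,P'\in T$. We call the sequence \emph{slow} (with exponent $\beta$) if $\abs{Y_n}\to\infty$ and:
\begin{enumerate}[(S1)]
\item for every fixed $k$, we have $H_k(Y_n)\le(\beta+o(1))\log\abs{Y_n}$;
\item for every fixed $t\ge0$, we have $\log N(Y_n,t)=o(\log\abs{Y_n})$.
\end{enumerate}

\begin{lemma}\label{lem:slow}
If $\abs{Y_n}\to\infty$ and $\abs{nY_n}\le\abs{Y_n}^\beta$, then $(Y_n)$ is slow. If $(Y_n)$ is any slow sequence and $Y_n'\subseteq Y_n$ satisfies $\abs{Y_n'}\ge\frac12\abs{Y_n}$, then $(Y_n')$ is slow.
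\end{lemma}

Next we define what it means to be evenly spread. Let $Y\subseteq\Qbar^s$ be finite, and let $U$ be uniform on $Y$. We call $Y$ \emph{$(\theta,C)$-regular} if there are numbers $c_p\ge0$, indexed by the primes and $\infty$, such that $\sum_pc_p\le C$ and the following holds. For every affine-linear map $\ell\colon\Qbar^s\to\Qbar$, every absolute value $\abs{\cdot}_v$ on $\Qbar$ extending $\abs{\cdot}_p$, and every $\rho>0$,
\begin{equation}\label{eqn:regular}
\PP(\abs{\ell(U)}_v\le\rho)\ge\theta\quad\Longrightarrow\quad\EE\log^+\frac{\abs{\ell(U)}_v}{\rho}\le c_p.
\end{equation}
In words, a ball that captures a $\theta$-fraction of the values of $\ell$ nearly captures all of them.

\begin{lemma}\label{lem:regularize}
Let $(X_n)$ be slow. Then there are a slow sequence of subsets $Y_n\subseteq X_n$ and numbers $\theta_n\to0$ and $C_n\ge1$ such that $Y_n$ is $(\theta_n,C_n)$-regular. Moreover, for every fixed $t\ge0$ we have $N(Y_n,tC_n)<\frac12\abs{Y_n}$ for almost all $n$.
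\end{lemma}

It is important that neither lemma increases the exponent $\beta$.

Now suppose that Theorem \ref{thm:curve} fails for some $d$ and some exponent $\beta_0$. Then for each $n$ there are $Q_n$ and $X_n$ as in that theorem with $\abs{nX_n}<\abs{X_n}^{\beta_0}$. This forces $\abs{X_n}\ge2$, so $\abs{nX_n}\ge n+1$, and hence $\abs{X_n}\to\infty$.

We may assume that $Q_n$ and $X_n$ are defined over $\Qbar$. To see this, consider the $\QQ$-algebra generated by the coefficients of $Q_n$, the coordinates of the points of $X_n$, and the inverses of the nonzero differences of their first coordinates. By the Nullstellensatz it has a homomorphism to $\Qbar$. Applying this homomorphism preserves the equation, keeps the first coordinates distinct, and does not enlarge $nX_n$.

Some irreducible factor $G_n$ of $xQ_n-1$ vanishes on at least $\abs{X_n}/(d+1)$ points of $X_n$. For large $n$ this factor involves $y$, because the first coordinates are distinct. By B\'ezout's theorem, its partial derivative in $y$ vanishes at $O(1)$ of these points. We replace $X_n$ with the set of its points at which $G_n$ vanishes and this partial derivative does not. Setting $\beta=\beta_0+1$, we still have $\abs{nX_n}\le\abs{X_n}^\beta$ for large $n$, so $(X_n)$ is slow.

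The sequences $(Q_n)$ and $(G_n)$ define polynomials $Q,G\in F[x,y]$, where $G$ is irreducible and divides $xQ-1$. Writing $G_x$ and $G_y$ for the partial derivatives, let
\[
\gamma=\{P\in F^2\mid G(P)=0,\ G_y(P)\ne0\}\qquad\text{and}\qquad R=F[x,y,1/G_y]/(G).
\]
So $R$ is the ring of regular functions on the smooth irreducible curve $\gamma$. After choosing representatives for its coefficients, each element of $R$ gives a function $X_n\to\Qbar$ for almost all $n$, which we denote by the same letter.

A \emph{model of dimension $s$} is a tuple $\phi=(\phi_1,\dots,\phi_s)\in R^s$ together with subsets $Y_n\subseteq X_n$, such that:
\begin{itemize}
\item $\phi_1=x$ and $\phi_2=y$, and $1,\phi_1,\dots,\phi_s$ are linearly independent over $F$;
\item the sequence $(\phi(Y_n))$ is slow.
\end{itemize}
The tuple $(x,y)$ and the sets $X_n$ form a model. Indeed, if $1$, $x$, and $y$ were dependent, then $G$ would be linear and we would have $R=F[x]$, whereas $x$ is invertible in $R$.

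\begin{lemma}\label{lem:dimension}
Every model has dimension at most $\beta$.
\end{lemma}

So there are models of maximum dimension. In such a model, the height of the first coordinate controls everything else.

\begin{lemma}\label{lem:compare}
Let $(\phi,(Y_n))$ be a model of maximum dimension $s$. Suppose that $\xi_n\in\Qbar^\times$ and $L_n\ge1$ satisfy $\hgt(x(P)/\xi_n)\le L_n$ for all $P\in Y_n$. Then there are a basis $\psi_0,\dots,\psi_s$ for the $F$-span of $1,\phi_1,\dots,\phi_s$ and polynomials $\widetilde Q_n$ over $\Qbar$ of degree at most $d$ such that, for almost all $n$:
\begin{enumerate}[(a)]
\item we have $\xi_n/x(P)=\widetilde Q_n(\psi_0(P),\dots,\psi_s(P))$ for all $P\in Y_n$;
\item the coefficients of $\widetilde Q_n$ and the values $\psi_j(P)$ have height $O(L_n)$, uniformly over $P\in Y_n$.
\end{enumerate}
\end{lemma}

We prove Lemmas \ref{lem:slow} and \ref{lem:regularize} in Section \ref{sec:regular}, and Lemmas \ref{lem:dimension} and \ref{lem:compare} in Section \ref{sec:heights}. In Section \ref{sec:conclusion}, we regularize a model of maximum dimension and carry out the computation from Section \ref{sec:warmup}.

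\section{Finding a regular subset}\label{sec:regular}

\subsection{Proof of Lemma \ref{lem:slow}}

Suppose that $\abs{nY_n}\le\abs{Y_n}^\beta$. For $n\ge k$ we have $\abs{kY_n}\le\abs{Y_n}^\beta$, which gives (S1). For (S2), fix $t$ and a positive integer $j$, and choose an integer $\lambda$ with $\log\lambda>j(2t+\log2)+\log2$. Let $T\subseteq Y_n$ be as in the definition of $N(Y_n,t)$. We claim that the sums
\[
\sum_{i=0}^{j-1}\lambda^ix(P_i)\qquad(P_0,\dots,P_{j-1}\in T)
\]
are distinct. Otherwise $\lambda$ would be a root of a nonzero polynomial with coefficients $(x(P_i)-x(P_i'))/x(P_0)$. Each of these has height at most $2t+\log2$, while $\hgt(\lambda)=\log\lambda$, contradicting Fact \ref{fact:height}.

These sums are first coordinates of points of $kY_n$, where $k=\sum_{i<j}\lambda^i$. So $\abs{T}^j\le\abs{Y_n}^\beta$ for $n\ge k$. Since $j$ is arbitrary, (S2) follows.

For the second statement, (S2) is immediate. By Fact \ref{fact:phi},
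\[
H_k(Y_n')\le\Phi_k(Y_n')\le\Phi_{2k}(Y_n)\le(1+2k/l)H_l(Y_n)
\]
for every $l$, and taking $l$ arbitrarily large gives (S1). \qed

\subsection{Extremal sets are regular}

The following statement about a single finite set is the heart of Lemma \ref{lem:regularize}.

\begin{lemma}\label{lem:extremal}
Let $\beta\ge1$ and $0<\theta<1$, and let $M$ be sufficiently large in terms of $\beta$ and $\theta$. Then there is $C=C(\beta,\theta,M)\ge1$ such that every finite $Y\subseteq\Qbar^s$ satisfying
\begin{equation}\label{eqn:extremal}
\Phi_M(Y')\ge\Phi_M(Y)-\beta\log\frac{\abs{Y}}{\abs{Y'}}\qquad\text{for all nonempty }Y'\subseteq Y
\end{equation}
is $(\theta,C)$-regular.
\end{lemma}

To prove this, fix such a set $Y$, an affine-linear map $\ell$ with linear part $\ell_0$, and an absolute value $\abs{\cdot}_v$. If $\abs{\cdot}_v$ is archimedean, we use it to regard $\Qbar$ as a subfield of $\CC$. Let $U$ be uniform on $Y$, and set
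\[
\eta=e^{-2(\beta+2)/\theta}\qquad\text{and}\qquad m=\lceil2/\eta\rceil.
\]
Given a scale $r>0$ and a number $0<\tau\le1$, let $\delta=(\tau/(8M))^2$. We classify $u\in\Qbar$ as follows.
\begin{itemize}
\item In the non-archimedean case, $u$ is \emph{near} if $\abs{u}_v\le r$, and \emph{far} if $\abs{iu}_v>r$ for all integers $1\le i\le m$.
\item In the archimedean case, $u$ is \emph{near} if $\abs{u}_v\le\delta r$, and \emph{far} if $\abs{u}_v>3r$.
\end{itemize}

\begin{claim}\label{claim:gap}
For all $r$ and $\tau$, if $\ell(U)$ is near with probability at least $\max\{\theta,1-\tau\}$, then it is far with probability less than $\tau/2$.
\end{claim}

\begin{proof}
Suppose not. Split $Y$ into $Y_0$, $Y_1$, and $Y_2$ according to whether the value of $\ell$ is near, far, or neither. Let $\mu_i=\abs{Y_i}/\abs{Y}$, so that
\[
\mu_0\ge\theta,\qquad\mu_1\ge\tau/2,\qquad\mu_1+\mu_2\le\tau.
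\]
Let $U_i$ be uniform on $Y_i$, omitting $Y_2$ if it is empty, and let $\iota$ be the index of the part containing $U$. Setting $\lambda=\log(2e/\tau)\ge1$, we have $H(\iota)\le\tau\lambda$.

Choose $Z$ attaining the infimum in $\Phi_M(Y)$ to within $\tau$. Write $I_i=H(Z+U_i)-H(Z)$ and $J=I(\iota;Z+U)$. Then
\begin{equation}\label{eqn:chain}
H(Z+U)-H(Z)=J+\sum_i\mu_iI_i.
\end{equation}
We will show that $\ell_0(Z)$ cannot be spread out at scale $r$ and that $J$ is small, and then that these two conclusions conflict.

\emph{Step 1 (a random partition).} In the non-archimedean case, partition $\Qbar$ into the cosets of the subgroup $\{z\mid\abs{z}_v\le r\}$. In the archimedean case, use a uniformly shifted grid of $r\times r$ squares in $\CC$, independent of everything else. Let $\pi(z)$ be the cell containing $z$. Then $\PP(\pi(z)=\pi(z'))=\kappa(z-z')$, where
\[
\kappa(z)=\mathbf 1_{\abs{z}_v\le r}\qquad\text{or}\qquad\kappa(z)=\max\left\{0,1-\frac{\abs{\operatorname{Re}z}}r\right\}\max\left\{0,1-\frac{\abs{\operatorname{Im}z}}r\right\},
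\]
respectively. Let $W=\pi(\ell_0(Z))$, and let $\alpha=\EE_\pi H(W)$, where the entropy is computed with $\pi$ fixed.

We claim that
\begin{equation}\label{eqn:fano}
\EE_\pi H(W\mid Z+U_0)\le\tau/M.
\end{equation}
For fixed $\pi$, the variable $Z+U_0$ determines $W'=\pi(\ell_0(Z)+\ell(U_0))$. In the non-archimedean case, $W=W'$. In the archimedean case, $W$ is either $W'$ or one of its eight neighbors, so Fano's inequality gives $H(W\mid W')\le4\sqrt{\PP(W\ne W'\mid\pi)}$. Since $\PP(W\ne W')\le2\delta$, the average of this bound is at most $4\sqrt{2\delta}\le\tau/M$.

\emph{Step 2 (using extremality).} For $i\ne0$, we have $\Phi_M(Y_i)\le H(Z)+MI_i$. For $Y_0$, we fix $\pi$ and test the infimum with $Z$ conditioned on each value of $W$. Averaging over these values gives
\begin{align*}
\Phi_M(Y_0)&\le H(Z\mid W)+M\bigl(H(Z+U_0\mid W)-H(Z\mid W)\bigr)\\
&=H(Z)-H(W)+MI_0+MH(W\mid Z+U_0).
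\end{align*}
So $\Phi_M(Y_0)\le H(Z)+MI_0-\alpha+\tau$ by \eqref{eqn:fano}. Combining these bounds with \eqref{eqn:chain} and the choice of $Z$, we get
\[
\sum_i\mu_i\Phi_M(Y_i)\le\Phi_M(Y)-MJ-\theta\alpha+2\tau.
\]
By \eqref{eqn:extremal}, the left-hand side is at least $\Phi_M(Y)-\beta H(\iota)$. Therefore
\begin{equation}\label{eqn:budget}
\theta\alpha+MJ\le(\beta+2)\tau\lambda\le2(\beta+2).
\end{equation}

\emph{Step 3 (a test separating near from far).} Let $Z'$ be an independent copy of $Z$, and define
\[
\chi(u)=\PP\bigl(\pi(\ell_0(Z)+u)=\pi(\ell_0(Z'))\bigr)=\EE\,\kappa(\ell_0(Z)-\ell_0(Z')+u).
\]
For fixed $\pi$, two independent copies of $W$ agree with probability at least $e^{-H(W)}$. So $\chi(0)\ge e^{-\alpha}$ by Jensen's inequality. We also have
\begin{equation}\label{eqn:near-far}
\chi(u)\ge\chi(0)-2\delta\quad\text{if $u$ is near},\qquad\quad\sum_{i=0}^m\chi(iu)\le1\quad\text{if $u$ is far}.
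\end{equation}
The first bound holds because a near shift changes $\kappa$ by at most $2\delta$. The second holds because $\kappa$ is nonzero on at most one of $z,z+u,\dots,z+mu$, for each $z$.

Next, consider the functions $\nu_u(\pi,w)=\PP(\pi(\ell_0(Z)+u)=w\mid\pi)$, with the $L^2$ norm given by summing over cells $w$ and averaging over $\pi$. They satisfy $\lVert\nu_u-\nu_{u'}\rVert^2=2(\chi(0)-\chi(u-u'))$. So for all positive integers $i$, the triangle inequality gives
\begin{equation}\label{eqn:subadditive}
\chi(0)-\chi(iu)\le i^2(\chi(0)-\chi(u)).
\end{equation}

Finally, let $T$ be the indicator of the event $\pi(\ell(Z+U))\ne\pi(\ell_0(Z'))$. Given $\ell(U)=u$, this event has probability $1-\chi(u)$. Since $T$ is computed from $Z+U$ and independent randomness, we have $J\ge I(\iota;T)$. Write $t_i=\PP(T=1\mid\iota=i)$. We distinguish two cases, where $\tau_0>0$ is sufficiently small in terms of $\beta$ and $\theta$ only.

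\emph{Case 1 ($\tau\le\tau_0$).} By \eqref{eqn:budget}, we have $\alpha\le(\beta+2)\tau\lambda/\theta$. Since $\chi(0)\ge1-\alpha$, it follows from \eqref{eqn:near-far} that
\[
\PP(T=1)\le\alpha+2\delta+\tau\le\sqrt\tau\qquad\text{and}\qquad t_1\ge\chi(0)\ge\tfrac12.
\]
Now $I(\iota;T)$ is the average over $i$ of the relative entropy of $(T\mid\iota=i)$ with respect to $T$. Keeping only the term $i=1$ gives
\[
J\ge\mu_1\left(t_1\log\frac1{\PP(T=1)}-\log2\right)\ge\frac\tau2\left(\frac14\log\frac1\tau-\log2\right)\ge\frac{\tau\lambda}{10}.
\]
This contradicts \eqref{eqn:budget} when $M>10(\beta+2)$.

\emph{Case 2 ($\tau>\tau_0$).} By \eqref{eqn:budget}, we have $\chi(0)\ge\eta$. If $u$ is far, then by \eqref{eqn:near-far} some $1\le i\le m$ has $\chi(iu)\le1/m\le\eta/2$. Then \eqref{eqn:subadditive} gives $\chi(u)\le\chi(0)-\eta/(2m^2)$. For large $M$ we have $2\delta\le\eta/(4m^2)$, and hence $t_1-t_0\ge\eta/(4m^2)$. By Pinsker's inequality,
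\[
J\ge\min\{\mu_0,\mu_1\}(t_1-t_0)^2\ge\min\left\{\theta,\frac{\tau_0}2\right\}\frac{\eta^2}{16m^4}.
\]
The right-hand side depends only on $\beta$ and $\theta$, so this also contradicts \eqref{eqn:budget} for large $M$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:extremal}]
Suppose that $\abs{\cdot}_v$ extends $\abs{\cdot}_p$ and that $\PP(\abs{\ell(U)}_v\le\rho)\ge\theta$.

If $m<p<\infty$, take $r=\rho$. Then every element is either near or far. If $\ell(U)$ were far with probability $\tau>0$, then Claim \ref{claim:gap} would fail for this $\tau$. So \eqref{eqn:regular} holds with $c_p=0$.

For the remaining $p$, define $\rho_0=\rho$ and $\rho_{j+1}=3m(8M2^j)^2\rho_j$. We show by induction that $\PP(\abs{\ell(U)}_v>\rho_j)\le2^{-j}$, which is trivial for $j=0$. Take $\tau=2^{-j}$, and choose $r$ so that `near' means $\abs{u}_v\le\rho_j$. Every $u$ with $\abs{u}_v>\rho_{j+1}$ is far; in the non-archimedean case this uses $\abs{i}_p\ge1/i$. So Claim \ref{claim:gap} gives the inductive step. It follows that
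\[
\EE\log^+\frac{\abs{\ell(U)}_v}{\rho}\le\sum_{j\ge0}2^{-j}\log\bigl(3m(8M2^j)^2\bigr),
\]
and we take $c_p$ to be this convergent sum. There are at most $m$ such $p$, including $\infty$, so $\sum_pc_p$ is bounded in terms of $\beta$, $\theta$, and $M$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:regularize}}

For each integer $j\ge2$, apply Lemma \ref{lem:extremal} with exponent $\beta+1/j$ and with $\theta=1/j$, obtaining $M_j\ge j$ and a constant $C^{(j)}$. Let $Y_{n,j}$ be a nonempty subset of $X_n$ maximizing
\[
(\beta+1/j)\log\abs{Y}-\Phi_{M_j}(Y).
\]
This set satisfies \eqref{eqn:extremal} with these parameters, so it is $(1/j,C^{(j)})$-regular.

Fix $j$. By (S1) and Fact \ref{fact:phi} with $l$ large, we have $\Phi_{M_j}(X_n)\le(\beta+\frac1{2j})\log\abs{X_n}$ for almost all $n$. Comparing $Y_{n,j}$ with $X_n$ then gives
\[
(\beta+1/j)\log\abs{Y_{n,j}}\ge\Phi_{M_j}(Y_{n,j})+\frac1{2j}\log\abs{X_n}\ge H_j(Y_{n,j})+\frac1{2j}\log\abs{X_n}.
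\]
In particular, $\log\abs{Y_{n,j}}=\Omega(\log\abs{X_n})$. Using (S2) for $(X_n)$, we conclude that for almost all $n$,
\begin{equation}\label{eqn:diagonal}
\abs{Y_{n,j}}\ge j,\qquad H_j(Y_{n,j})\le(\beta+1/j)\log\abs{Y_{n,j}},\qquad N(Y_{n,j},jC^{(j)})\le\abs{Y_{n,j}}^{1/j}.
\end{equation}
Let $j(n)$ be the largest $j\le n$ for which \eqref{eqn:diagonal} holds. Then $j(n)\to\infty$, and the sets $Y_n=Y_{n,j(n)}$ have all the required properties, with $\theta_n=1/j(n)$ and $C_n=C^{(j(n))}$. \qed

\section{Comparing heights}\label{sec:heights}

\subsection{Proof of Lemma \ref{lem:dimension}}

Let $D=\partial_x-(G_x/G_y)\partial_y$ be differentiation along $\gamma$. Its kernel in $R$ is $F$, so $D\phi_1,\dots,D\phi_s$ are linearly independent over $F$. By B\'ezout's theorem, there is a constant $c$ such that every nontrivial linear combination of them has at most $c$ zeros on $\gamma$. For almost all $n$, the same is true on the corresponding curve $\gamma_n$ over $\Qbar$.

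Choose $P_1,\dots,P_s\in Y_n$ independently and uniformly. Revealing them one at a time shows that the vectors $D\phi(P_1),\dots,D\phi(P_s)$ are linearly independent, except with probability at most $sc/\abs{Y_n}$. When they are independent, the map
\[
\gamma_n^s\to\Qbar^s,\qquad(P_1,\dots,P_s)\mapsto\phi(P_1)+\dots+\phi(P_s)
\]
has invertible differential, so our tuple is an isolated point of its fiber. Each fiber has $O(1)$ isolated points, again by B\'ezout's theorem. Therefore the entropy of $(P_1,\dots,P_s)$ given its image is $O(1)+O(\log\abs{Y_n}/\abs{Y_n})=O(1)$.

Since $\phi$ is injective, this means $H_s(\phi(Y_n))\ge s\log\abs{Y_n}-O(1)$, and (S1) gives $s\le\beta$. \qed

\subsection{Proof of Lemma \ref{lem:compare}}

Let $V\subseteq R$ be the span of $1,\phi_1,\dots,\phi_s$, and let $\xi=(\xi_n)\in F$. Let $\mathbf Y\subseteq\gamma$ be the set of points represented by sequences $(P_n)$ with $P_n\in Y_n$. This set is infinite, because $\abs{Y_n}\to\infty$. Define
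\[
F_0=\{(a_n)\in F\mid\hgt(a_n)=O(L_n)\}.
\]
By Fact \ref{fact:height}, this is an algebraically closed subfield of $F$. It contains $x(P)/\xi$ for all $P\in\mathbf Y$.

Let $\partial$ be any derivation of $F$ vanishing on $F_0$, and let $G^\partial$ be obtained by applying $\partial$ to the coefficients of $G$. We extend $\partial$ to $F[x,y,1/G_y]$ by setting
\[
\partial x=\frac{\partial\xi}{\xi}\,x\qquad\text{and}\qquad\partial y=-\frac{G^\partial+G_x\,\partial x}{G_y}.
\]
Then $\partial G=0$, so $\partial$ descends to $R$. Moreover,
\begin{equation}\label{eqn:commute}
\partial(\psi(P))=(\partial\psi)(P)\qquad\text{for all }\psi\in R\text{ and }P\in\mathbf Y.
\end{equation}
Indeed, this holds for $\psi=x$ because $\partial(x(P)/\xi)=0$, and for $\psi=y$ by applying $\partial$ to the equation $G(P)=0$. The general case follows from the Leibniz rule.

\begin{claim}\label{claim:stable}
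We have $\partial V\subseteq V$.
\end{claim}

\begin{proof}
Let $\psi\in V$, and fix $k$. If $P_1,\dots,P_k,P_1',\dots,P_k'\in\mathbf Y$ satisfy $\sum_i\phi(P_i)=\sum_i\phi(P_i')$, then $\sum_i\psi(P_i)=\sum_i\psi(P_i')$. Applying $\partial$ and using \eqref{eqn:commute} gives
\[
\sum_i(\partial\psi)(P_i)=\sum_i(\partial\psi)(P_i').
\]
Now $\partial\psi$ is a fixed element of $R$. So for almost all $n$, the same implication holds for all tuples from $Y_n$; otherwise, choosing a violating tuple for each $n$ would produce one in $\mathbf Y$.

Thus appending $\partial\psi$ to $\phi$ does not change $H_k(\phi(Y_n))$ for almost all $n$, and so preserves (S1). It also preserves (S2), which concerns only the first coordinate. If $\partial\psi\notin V$, we would therefore have a model of dimension $s+1$, contradicting maximality.
\end{proof}

Since $\mathbf Y$ is infinite, no nonzero element of $V$ vanishes on all of it. So we can choose $P_0,\dots,P_s\in\mathbf Y$ such that evaluation at these points is an isomorphism $V\to F^{s+1}$. Let $\psi_0,\dots,\psi_s\in V$ be the dual basis, so that each $\psi_j(P_i)$ is $0$ or $1$.

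For every $\partial$ as above, the function $\partial\psi_j$ lies in $V$ by Claim \ref{claim:stable}, and vanishes at $P_0,\dots,P_s$ by \eqref{eqn:commute}. Hence $\partial\psi_j=0$, and so $\partial(\psi_j(P))=0$ for all $P\in\mathbf Y$. By Fact \ref{fact:derivation}, we conclude that
\[
\psi_j(P)\in F_0\qquad\text{for all }j\text{ and all }P\in\mathbf Y.
\]
Applying this to a sequence of points that maximize the height of $\psi_j$ on $Y_n$ gives $\max_{P\in Y_n}\hgt(\psi_j(P))=O(L_n)$.

Finally, we have $\xi/x=\xi Q(x,y)$ in $R$, and $x,y\in V$. So $\xi/x$ is a polynomial of degree at most $d$ in $\psi_0,\dots,\psi_s$, with coefficients in $F$. Choose an $F_0$-linear projection $F\to F_0$, and apply it to these coefficients to obtain a polynomial $\widetilde Q=(\widetilde Q_n)$ over $F_0$. For $P\in\mathbf Y$, the numbers $\xi/x(P)$ and $\psi_j(P)$ all lie in $F_0$, so we still have $\xi/x(P)=\widetilde Q(\psi_0(P),\dots,\psi_s(P))$. As before, this identity then holds on all of $Y_n$ for almost all $n$. This proves both (a) and (b). \qed

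\section{Completing the proofs}\label{sec:conclusion}

\subsection{Proof of Theorem \ref{thm:curve}}

Suppose that the theorem fails, and use the setup of Section \ref{sec:outline}. By Lemma \ref{lem:dimension}, there is a model $(\phi,(Y_n))$ of maximum dimension $s$. After passing to subsets, we may assume that the sets $\phi(Y_n)$ satisfy the conclusions of Lemma \ref{lem:regularize}. From now on we omit the index $n$; all statements are for almost all $n$.

We first show that $x$ has large height. Let $U$ be uniform on $Y$. For each place $v$, let $\rho_v$ be the smallest $\rho$ with $\PP(\abs{x(U)}_v\le\rho)\ge\theta$. These numbers are positive, and all but finitely many of them equal $1$. Define
\[
\Lambda=\sum_vw_v\log\rho_v\qquad\text{and}\qquad e(P)=\sum_vw_v\log^+\frac{\abs{x(P)}_v}{\rho_v}.
\]
Regularity gives $\EE\,e(U)\le C$, so the set $Y'=\{P\in Y\mid e(P)\le2C\}$ contains at least half of $Y$. For $P,P'\in Y'$, the product formula gives
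\[
\hgt(x(P)/x(P'))=\sum_vw_v\log\max\{\abs{x(P)}_v,\abs{x(P')}_v\}\le\Lambda+4C.
\]
Thus $N(\phi(Y),\Lambda+4C)\ge\frac12\abs{Y}$, and the last assertion of Lemma \ref{lem:regularize} forces
\begin{equation}\label{eqn:large-height}
\Lambda/C\to\infty.
\end{equation}

By Lemma \ref{lem:slow}, the tuple $\phi$ and the sets $Y'$ also form a model of dimension $s$. Let $\xi$ be the first coordinate of some point of $Y'$, and apply Lemma \ref{lem:compare} with $L=2\Lambda$ to obtain $\psi_0,\dots,\psi_s$ and $\widetilde Q$. Put $z=x/\xi$ and $r_v=\rho_v/\abs{\xi}_v$, and let $U'$ be uniform on $Y'$. The product formula and the minimality of $\rho_v$ give
\begin{equation}\label{eqn:product}
\Lambda=\sum_vw_v\,\EE\log\frac{r_v}{\abs{z(U')}_v}\qquad\text{and}\qquad\PP(\abs{z(U')}_v<r_v)\le2\theta.
\end{equation}

So at each place, only a $2\theta$-fraction of $Y'$ contributes positively to $\Lambda$. We bound these contributions using the identity $1/z=\widetilde Q(\psi_0,\dots,\psi_s)$. Let $\sigma_{j,v}$ be the smallest $\sigma\ge1$ with $\PP(\abs{\psi_j(U')}_v\le\sigma)\ge\frac12$. Let $\lVert\widetilde Q\rVert_v$ be the maximum of the absolute values of the coefficients of $\widetilde Q$ if $v$ is non-archimedean, and their sum otherwise. For every $P\in Y'$, we then have
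\begin{equation}\label{eqn:pointwise}
\log\frac{r_v}{\abs{z(P)}_v}\le m_v+e_v(P),
\end{equation}
where
\[
m_v=\log^+r_v+\log^+\lVert\widetilde Q\rVert_v+d\sum_{j=0}^s\log\sigma_{j,v}\qquad\text{and}\qquad e_v(P)=d\sum_{j=0}^s\log^+\frac{\abs{\psi_j(P)}_v}{\sigma_{j,v}}.
\]
Both $m_v$ and $e_v(P)$ are nonnegative.

We may assume that $\theta\le\frac14$. Then \eqref{eqn:product} gives $\log^+r_v\le2\EE\log^+\abs{z(U')}_v$. Similarly, the minimality of $\sigma_{j,v}$ gives $\log\sigma_{j,v}\le2\EE\log^+\abs{\psi_j(U')}_v$. The values of $z$ and $\psi_j$ on $Y'$ have height $O(\Lambda)$, as do the $O(1)$ coefficients of $\widetilde Q$. Summing over places, we get
\[
\sum_vw_vm_v=O(\Lambda).
\]
Next, each $\psi_j$ is an affine-linear function of $\phi$, and $\PP(\abs{\psi_j(U)}_v\le\sigma_{j,v})\ge\frac14\ge\theta$. So regularity, together with $\abs{Y'}\ge\frac12\abs{Y}$, gives
\[
\sum_vw_v\,\EE\,e_v(U')\le2d(s+1)C.
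\]

The left-hand side of \eqref{eqn:pointwise} is positive only when $\abs{z(P)}_v<r_v$. So \eqref{eqn:product} yields
\[
\Lambda\le\sum_vw_v\bigl(2\theta m_v+\EE\,e_v(U')\bigr)=O(\theta\Lambda+C).
\]
Since $\theta\to0$, this contradicts \eqref{eqn:large-height}. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Let $k$ be given by Theorem \ref{thm:curve} for degree $d-1$ and exponent $2/\eps$. By discarding elements of $B$, we may assume that $h$ is injective.

Fix distinct $b,b'\in B$, and let $c=h(b')-h(b)\ne0$. To each $(a,a')\in A^2$ we associate the point $(x,y)$ defined by
\[
x+y=q(b)a+p(b)\qquad\text{and}\qquad y=q(b')a'+p(b').
\]
This is an invertible affine change of coordinates. It turns the equation $f(a,b)=f(a',b')$ into
\[
xQ(x,y)=1,\qquad\text{where}\qquad Q(x,y)=\frac{g(x+y)-g(y)}{cx}.
\]
The polynomial $Q$ has degree $d-1$, and the coefficient of $y^{d-1}$ in it is a nonzero constant. So each value of $x$ occurs in at most $d-1$ solutions. Let $X$ consist of one solution coming from $A^2$ for each value of $x$ that occurs. Then $\abs{X}^{2/\eps}\le\abs{kX}\le\abs{kA}^2$ by Theorem \ref{thm:curve}, and hence
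\[
\abs{f(A,b)\cap f(A,b')}\le d\abs{kA}^\eps.
\]

Let $S=\sum_{b\in B}\abs{f(A,b)}$, so that $S\ge\abs{A}\abs{B}/d$. By Cauchy--Schwarz,
\[
\abs{f(A,B)}\ge\frac{S^2}{\sum_{b,b'}\abs{f(A,b)\cap f(A,b')}}\ge\frac{S^2}{S+d\abs{kA}^\eps\abs{B}^2}\ge\frac12\min\left\{\frac{\abs{A}\abs{B}}d,\ \frac{\abs{A}^2}{d^3\abs{kA}^\eps}\right\},
\]
which implies the theorem. \qed

\subsection{Proofs of the corollaries}

If $\abs{A+A}\le K\abs{A}$ or $\abs{A-A}\le K\abs{A}$, then Pl\"unnecke's inequality gives $\abs{kA}\le K^k\abs{A}$ (see \cite[Chapter 6]{TV06}). Also, a nonconstant polynomial $h$ satisfies $\abs{h(B)}\ge\abs{B}/\deg h$. So Corollary \ref{cor:doubling} follows from Theorem \ref{thm:main}, with $C=k\eps$.

For Corollary \ref{cor:images}, we may assume by symmetry that $\abs{B}\le\abs{A}$. We then apply Theorem \ref{thm:main} with $q=1$ and $p=0$, taking the largest of the values of $k$ for the degrees $2,\dots,d$.

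For Corollary \ref{cor:distances}, take $\ell$ to be the $x$-axis, and write $\cP_1=A\times\{0\}$ and $B=\cP_2$. Then $\abs{A-A}\le2K\abs{A}$. The squared distance from $(a,0)$ to $b=(b_1,b_2)$ is $(a-b_1)^2+b_2^2$. So we apply Theorem \ref{thm:main} with $g(u)=u^2$, $q=1$, $p(b)=-b_1$, and $h(b)=b_2^2$, noting that $\abs{h(B)}=m$, and use Pl\"unnecke's inequality again. \qed

\end{document}
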